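\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Kg}{K_{\mathfrak{ge}}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\bi}{\bar\infty}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title[Genus Fields of Arbitrary Finite Extensions]
{Genus Fields of Arbitrary Finite Extensions of Congruence Function Fields}
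\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give explicit generators for the genus field of any finite extension
$K/k$ of congruence function fields. The base field need not be rational,
the extension need not be Galois, and wild ramification is allowed. Over the
Hilbert class field of $k$ the generators are sums of radicals and solutions
of Artin--Schreier--Witt equations, of degree dividing $[K:k]$, built from
the expansions of a single function. As applications we disprove a formula
conjectured by Maldonado, Rzedowski and Villa, we extend the theorems of Peng
and of Hu and Li to every base field, and we show that computing genus fields
over $\F_q(T)$ is polynomial time equivalent to factoring polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Genus theory, which began with Gauss's work on quadratic forms, studies the
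part of the Hilbert class field of a field $K$ that comes from abelian
extensions of a base field $k$. This part is the genus field $\Kg$. For
$k={\mathbb Q}$, H.W. Leopoldt \cite{Leo} found it when $K$ is abelian, and
M. Ishida \cite{Ish} studied the general case. Y. Furuta \cite{Fur}
described genus fields of number fields by means of id\`eles.

In congruence function fields one uses the Hilbert class field of M. Rosen
\cite{Ros}, or a narrow version of it. The class field theory of genus
fields was developed by R. Clement \cite{Cle}, by S. Bae and J.K. Koo
\cite{BK}, and, for all global fields, by B. Angl\`es and J.-F. Jaulent
\cite{AJ}. It gives the norm group of $\Kg$ and a formula for its degree.

Explicit descriptions have been obtained for $k=\F_q(T)$. G. Peng \cite{Pen}
treated Kummer extensions of prime degree, and S. Hu and Y. Li \cite{HL}
treated Artin--Schreier extensions. M. Maldonado, M. Rzedowski and G. Villa
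\cite[Theorem 4.5]{MRV1} determined $\Kg$ for abelian $K/k$ in terms of
subfields of cyclotomic function fields; see also \cite{BMRRV,RV}.

Less is known when $K/k$ is not abelian. If above every prime some
ramification index is prime to the characteristic, \cite{MRV2} places $\Kg$
between two explicit fields and conjectures that it equals the smaller one.
In general, E. Ram\'irez, Rzedowski and Villa \cite{RRV} characterize the
local components of the extended genus field by their norm groups. Both
papers assume that $k$ is rational.

In this paper we find generators of $\Kg$ for every finite extension $K$ of
every congruence function field $k$. More precisely, fix a prime $\infty$ of
$k$, of any degree, and let $H$ be the Hilbert class field of $k$. There is
a function $f$ on the curve of $k$, with coefficients in $H$ and independent
of $K$, which is $t-T$ in the rational case. We show that $\Kg$ is generated
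over $KH$ by sums of radicals in the leading coefficients of $f$, and by
solutions of Artin--Schreier--Witt equations formed from the higher
coefficients. The ones that occur are singled out by explicit linear
conditions (Theorem \ref{T4.4}). We also give the action of all Artin
symbols on these generators. This yields generators, now in the form of
traces, for the genus field relative to any finite nonempty set of primes of
$K$ (Theorem \ref{T4.6}).

The function $f$ is the shtuka function of Drinfeld and D. Thakur
\cite{Tha}. That it governs the abelian extensions of $k$ is a form of
geometric class field theory \cite{Ser}, and ray class fields are known to
be generated by means of Drinfeld modules \cite{Hay,Zyw}. Our radicals are
essentially Gauss--Thakur sums, whose relation to $f$ is studied in
\cite{Tha,AP,GM}. Kummer and Artin--Schreier models of cyclotomic function
fields, after an extension of constants, appear in \cite{KW}. Our treatment
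of the wild part uses the idea of Witt's residue formula \cite{Wit} and
coordinates like those of \cite{KoW}. What we add is a set of equations for
the genus field itself, of degree dividing $[K:k]$, which avoids ray class
fields and their exponentially large degrees.

In the last section we apply the result. We show that the conjecture of
\cite{MRV2} is true for $q=2$ and false for every $q>2$, and we find the
optimal bound for its defect. We extend the formulas for Kummer,
Artin--Schreier and cyclic $p$--extensions to all base fields. Finally we
determine the complexity of computing genus fields over $\F_q(T)$.

\section{The class field description}\label{S2}

Let $k$ be a congruence function field with exact field of constants $\F_q$
of characteristic $p$. Fix a prime $\infty$ of degree $d$, put $Q=q^d$, and
let $A$ be the ring of elements of $k$ with no pole outside $\infty$. For
each prime $v$ write the completion as $k_v=\F_v((t_v))$, let $U_v$ be its
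group of units, and put $q_v=|\F_v|$. The Artin map sends uniformizers to
arithmetic Frobenius elements. Characters are continuous and of finite order.

\begin{definition}\label{D2.1}
Let $K/k$ be a finite extension and let $S$ be a finite nonempty set of
primes of $K$. Let $K_H$ be the maximal unramified abelian extension of $K$
in which the primes of $S$ split completely, and let $L$ be the maximal
abelian extension of $k$ inside $K_H$. The {\em genus field} is $\Kg=KL$.
\end{definition}

The {\em standard choice}, used in \cite{MRV1}, is the set $S$ of all primes
above $\infty$. A purely inseparable extension changes neither ramification
nor splitting in separable extensions. Hence $L$ is the same for $K$ and for
the separable closure of $k$ in $K$, and we may assume that $K/k$ is
separable. For $w\mid v$ we denote by $\N_w$ the norm of $K_w/k_v$.

Until Section \ref{S4.3}, $S$ is a nonempty set of primes above $\infty$.
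For the standard choice put $n=[K:k]$. Otherwise let $n$ be a common
multiple of $[K:k]$ and of $[K_w:k_\infty]$ for one $w\in S$. Write
$n=p^mn_0$ with $p\nmid n_0$.

Let $\U=k_\infty^*\times\prod_{v\neq\infty}U_v$. The class field of $k^*\U$
is the Hilbert class field $H$ of $k$. It contains $\F_Q$, and $\Gal(H/k)$
is the class group of $A$. Since $k^*\cap\U=\F_q^*$, a character $\psi$ of
$\U/\F_q^*$ defines a cyclic extension $H_\psi$ of $H$ that is abelian over
$k$. The next lemma is known; compare \cite{Fur,AJ,RRV}.

\begin{lemma}\label{L2.2}
We have $H\subseteq L$. The characters of $\Gal(L/H)$ are the characters of
$\U/\F_q^*$ that are trivial on $\N_wU_w$ for all primes $w$ of $K$ and on
$\N_wK_w^*$ for all $w\in S$. Their orders divide $n$.
\end{lemma}

\begin{proof}
Put $\U_K=\prod_{w\in S}K_w^*\times\prod_{w\notin S}U_w$. An abelian
extension of $k$ lies in $K_H$ if and only if its Artin map kills
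$\N_{K/k}\U_K$. So $L$ is the class field of $k^*\N_{K/k}\U_K$. Now use
$\U^n\subseteq\N_{K/k}\U_K\subseteq\U$.
\end{proof}

\section{The shtuka function}\label{S3}

In this section we find an equation for each $H_\psi$. The field $K$ plays
no role here, and $n=p^mn_0$ may be any positive integer.

Let $\bar k$ be an algebraic closure of $k$ and let $\F\subseteq\bar k$ be
the algebraic closure of $\F_q$. Let $X/\F_q$ be the smooth projective curve
of $k$. For $\F_q\subseteq\Omega\subseteq\bar k$, $\Omega(X)$ denotes the
function field of $X$ over $\Omega$. Thus $k$ appears both as $\F_q(X)$ and
as a field of coefficients. Automorphisms of $\bar k$ act on the
coefficients. We write $g^{(i)}$ for the image of a function, point, divisor
or Witt vector $g$ under the $q^i$--th power map of $\bar k$. Let
$\xi\in X(k)$ be the generic point and fix a point $\bi\in X(\F_Q)$ above
$\infty$. Define divisors $\infty_r$, $r\in\Z$, by $\infty_0=0$ and
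$\infty_{r+1}=\infty_r+\bi^{(r)}$. Then $\infty_{r+d}=\infty_r+\infty$.

By {\em reduction} at a prime of a finite extension of $k$ we mean reduction
by a place of $\bar k$ above it, with values in $\F$ and equal to the
identity on $\F$. It is denoted by a bar. For a given $g\in\bar k(X)^*$ and
almost all primes, $\bar g\in\F(X)^*$ is defined and its divisor is the
reduction of $\dv g$.

\begin{proposition}[cf. \cite{Ser,Tha}]\label{P3.1}
There are a divisor $Z$ of $X$ defined over $H$ and a function
$f\in H(X)^*$ such that
\begin{equation}\label{E3.1}
\dv f=Z^{(1)}-Z+\xi-\bi .
\end{equation}
The field $H$ is the field of definition over $k\F_Q$ of the class of $Z$.
\end{proposition}

\begin{proof}
Let $J$ be the Jacobian of $X$. Lang's isogeny $u\mapsto u^{(1)}-u$ of $J$ is
\'etale with kernel $J(\F_q)$. Choose $u$ with $u^{(1)}-u=[\bi-\xi]$. The
extension $k\F_Q(u)/k\F_Q$ is Galois, and its group acts on $u$ by
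translations by elements of $J(\F_q)$. Let $\mathfrak p\nmid\infty$ be a prime
of $k\F_Q$ with residue field $\F_{q^r}$, and let $\N\mathfrak p$ be its norm
to $k$. The Frobenius of $\mathfrak p$ translates $u$ by
$\bar u^{(r)}-\bar u=[(r/d)\infty-\N\mathfrak p]$. This class is zero if and
only if $\N\mathfrak p$ is a principal ideal of $A$, that is, if and only if
$\mathfrak p$ splits completely in $H$. By Chebotarev's theorem,
$k\F_Q(u)=H$. Since $X(H)\neq\emptyset$, $u$ is the class of a divisor $Z$
over $H$, and the right side of (\ref{E3.1}) is principal over $H$.
\end{proof}

We fix any $Z$ and $f$ over $H$ satisfying (\ref{E3.1}). For example, for
the curve $y^2+y=x^3+x+1$ over $\F_2$, with $\xi=(x_0,y_0)$, we have $H=k$
and we may take $f=(y+y_0+x_0(x+x_0))/(x+x_0+1)$.

A point $z\in X(\F)$ above $v$ gives an embedding $z\colon\F_v\to\F$, and the
completion of $\bar k(X)$ at $z$ is $\bar k((t_v))$. Let $\mathcal I$ be the
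group of families $g=(g_z)_{z\in X(\F)}$ with $g_z\in\bar k((t_v))^*$. It
contains $\bar k(X)^*$. It also contains the id\`eles $x$ of $k$, with
$x_z=z(x_v)$, and the two inclusions agree on $\F_q(X)^*$. The twist extends
to $\mathcal I$: the component of $g^{(1)}$ at $z^{(1)}$ is $g_z$ with its
coefficients raised to the $q$--th power. Id\`eles are fixed by the twist.
Let $\gamma_z(g)$ be the leading coefficient of $g_z$.

\begin{definition}\label{D3.2}
A {\em tame datum} is a pair $(\theta,\omega)$, where $\omega\in\F$ satisfies
$\omega^{n_0}=1$ and $\theta\colon X(\F)\to\frac1{n_0}\Z/\Z$ is a function
with finite support such that
\[
\theta(z)=q\,\theta(z^{(1)})\quad\text{for all $z$},\qquad\sum_z\theta(z)=0 .
\]
\end{definition}

Let $\fr{\,\cdot\,}$ denote the representative in $[0,1)$. For
$g\in\mathcal I$ put
\[
\Gamma_\theta(g)=\prod_z\gamma_z(g)^{q\fr{\theta(z^{(1)})}-\fr{\theta(z)}} .
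\]
The exponents are integers, and
$\Gamma_\theta(g)^q=\Gamma_{q\theta}(g^{(1)})$. Choose a point $z_v$ above
each $v$. For an id\`ele $x$ the product over the points above $v$
telescopes, and we get
\begin{equation}\label{E3.2}
\Gamma_\theta(x)=\prod_v\gamma_{z_v}(x)^{(q_v-1)\fr{\theta(z_v)}} .
\end{equation}
On $\F_q^*$ the map $\Gamma_\theta$ is the power with exponent
$(q-1)\sum_z\fr{\theta(z)}$. So the last condition in Definition \ref{D3.2}
says exactly that $\Gamma_\theta$ is trivial on $\F_q^*$. Hence
\[
\psi_{\theta,\omega}(x)=\omega^{\ord x_\infty}\,\Gamma_\theta(x)
\]
identifies the group of tame data with the group of characters of
$\U/\F_q^*$ of order dividing $n_0$.

Fix an $n_0$--th root of each $\gamma_z(f)$, and use these roots to define
\[
y_\theta=\prod_z\gamma_z(f)^{\fr{\theta(z)}} .
\]
Then $y_\theta^q=\Gamma_{q\theta}(f)\,y_{q\theta}$. Put
$f_r=ff^{(1)}\cdots f^{(r-1)}$. By induction,
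\begin{equation}\label{E3.3}
y_\theta^{q^r}=\Gamma_{q^r\theta}(f_r)\,y_{q^r\theta}.
\end{equation}

We turn to characters of $p$--power order. On Witt vectors let $[\,\cdot\,]$,
$\varphi$ and $V$ be the Teichm\"uller map, the $p$--Frobenius and the
shift, and put $\wp=\varphi-1$. Let $W_m$ denote Witt vectors of length $m$,
and let $I$ be the set of positive integers prime to $p$. We use the
Artin--Hasse decomposition \cite[Chapter V, no. 16]{Ser} in the following
form. For any field $\Omega$ of characteristic $p$ there is a topological
isomorphism $(\ell_j)_{j\in I}\colon1+t\Omega[[t]]\to W(\Omega)^I$, whose
components are universal polynomials over $\F_p$ in the coefficients, such
that for $i\in I$
\begin{equation}\label{E3.4}
\ell_j(1-bt^{ip^a})=
\begin{cases}i\,V^a[b^{j/i}]&\text{if $i\mid j$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Extend $\ell_j$ to $\Omega((t))^*$ by letting it vanish on $\Omega^*$ and on
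$t$. Put $\ell_0=-\ord$. Let $\Tr_v\colon W_m(\F_v)\to\Z/p^m$ be the trace,
and fix $\lambda\in W_m(\F_\infty)$ of trace $1$.

\begin{definition}\label{D3.3}
A {\em wild datum at $v$} is a family $c=(c_j)_{j\in I\cup\{0\}}$ of elements
of $W_m(\F_v)$, almost all zero, with $c_0=0$ if $v\neq\infty$ and
$c_0\in\Z\lambda$ if $v=\infty$.
\end{definition}

For $g\in\mathcal I$ put
\[
\vec\beta_c(g)=\sum_{z\mid v}\sum_jz(c_j)\,\ell_j(g_z)\in W_m(\bar k),\qquad
\Sigma_c(g)=\sum_{0\le i<\log_pq}\varphi^i\vec\beta_c(g).
\]
These homomorphisms commute with the twist and with $\F_q$--automorphisms of
$\bar k$. The expansions of $f$ have coefficients in $H\F$, so
$\vec\beta_c(f)\in W_m(H)$. The restriction of $\Sigma_c$ to $\U$ is
\[
\psi_c(x)=\Tr_v\sum_jc_j\,\ell_j(x_v).
\]
The trace form is perfect. Hence $c\mapsto\psi_c$ identifies the wild data
at $v$ with the characters of order dividing $p^m$ of the $v$--component of
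$\U$. All of these are trivial on $\F_q^*$. Choose $\vec y_c$ with
\begin{equation}\label{E3.5}
\wp\vec y_c=\vec\beta_c(f).
\end{equation}
Then $\vec y_c^{\,(1)}=\vec y_c+\Sigma_c(f)$, and therefore
\begin{equation}\label{E3.6}
\vec y_c^{\,(r)}=\vec y_c+\Sigma_c(f_r).
\end{equation}

\begin{proposition}\label{P3.4}
Let $x$ be an id\`ele of $k$ whose divisor $\mathfrak a$ has degree $r$, and
let $\sigma$ be an automorphism of $\bar k$ extending the Artin symbol of
$x$. There is $g\in\bar k(X)^*$, unique up to $\F_q^*$, with
\[
\dv g=\sigma Z-Z+\mathfrak a-\infty_r,\qquad g^{(1)}/g=\sigma f/f .
\]
For all $\theta$ and $c$ as above,
\[
\sigma y_\theta=\Gamma_{q^r\theta}(g/x)\,y_{q^r\theta},\qquad
\sigma\vec y_c=\vec y_c+\Sigma_c(g/x).
\]
\end{proposition}

\begin{proof}
Uniqueness is clear. Fix $\theta$ and $c$. Let $R$ be a finite set of primes
containing $\infty$, the prime of $c$, and the primes below the support of
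$\theta$. Choose $e\geq1$ such that $Q^e\equiv1\bmod n_0$ and such that
$\Gamma_{q^r\theta}$ and $\Sigma_c$ are trivial on
\[
\mathcal V=t_\infty^{e\Z}\cdot\prod_{v\in R}U_v^{(e)}\times\prod_{v\notin R}U_v .
\]
Let $M/k$ be a finite Galois extension containing $H$, $y_\theta$, the
components of $\vec y_c$, and the class field of $k^*\mathcal V$. There are
infinitely many primes $\mathfrak p\notin R$ of $k$ above which some prime of
$M$ has Frobenius $\sigma|_M$. We reduce at these primes of $M$, discarding
finitely many when necessary.

Let $r'=\deg\mathfrak p$. The id\`ele $t_{\mathfrak p}$ equals $bxu$ with
$b\in\F_q(X)^*$ and $u\in\mathcal V$. Hence $de\mid r'-r$, so that
$q^{r'}\theta=q^r\theta$, and
$\mathfrak p-\infty_{r'}=\dv b+\mathfrak a-\infty_r$. By (\ref{E3.1}),
\[
\dv\bar f_{r'}=\bar Z^{(r')}-\bar Z+\mathfrak p-\infty_{r'} .
\]
Since $\bar Z^{(r')}=\overline{\sigma Z}$, the divisor of $\bar f_{r'}/b$ is
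the reduction of $\Delta=\sigma Z-Z+\mathfrak a-\infty_r$. So the class of
$\Delta$ reduces to zero at infinitely many primes, and thus $\Delta=\dv g$
for some $g$. As $\sigma\bi=\bi^{(r)}$, we have
$\dv(\sigma f/f)=\Delta^{(1)}-\Delta$. After multiplying $g$ by an element of
$\bar k^*$ we obtain $g^{(1)}/g=\sigma f/f$.

Now $\bar g$ and $\bar f_{r'}/b$ have the same divisor, and both satisfy the
equation $G^{(1)}/G=\bar f^{(r')}/\bar f$. Hence their quotient lies in
$\F_q^*$. At the primes of $R$ we have $b=(xu)^{-1}$. It follows that
\[
\Gamma_{q^r\theta}(\bar f_{r'})=\Gamma_{q^r\theta}(\bar g/x),\qquad
\Sigma_c(\bar f_{r'})=\Sigma_c(\bar g/x).
\]
By (\ref{E3.3}) and (\ref{E3.6}) with exponent $r'$, the two asserted
formulas hold after reduction at infinitely many primes. Therefore they hold.
\end{proof}

The radical $y_\theta$ is of Kummer type only after an extension of
constants. To remove these constants, let $\delta$ be the order of $Q$ modulo
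$n_0$. For $\kappa\in\F$ with $\kappa^{Q^\delta}=\omega^{-\delta}\kappa$ put
\begin{equation}\label{E3.7}
\eta(\kappa)=\sum_{i=0}^{\delta-1}(\kappa\omega^i)^{Q^i}\,y_{Q^i\theta}.
\end{equation}
The $i$--th term depends only on $i\bmod\delta$. There are $Q^\delta$ values
of $\kappa$, and $\eta$ is an additive polynomial in $\kappa$ of degree
$Q^{\delta-1}$. Hence some $\eta(\kappa)$ is nonzero. We let
$\eta_{\theta,\omega}$ be any nonzero value.

\begin{proposition}\label{P3.5}
We have $H_{\psi_{\theta,\omega}}=H(\eta_{\theta,\omega})$ and
$H_{\psi_c}=H(\vec y_c)$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{P3.4} to $x\in\U$. The automorphisms $\sigma$ that
arise are dense in the absolute Galois group of $H$. If $h=\ord x_\infty$,
then $r=dh$, $\mathfrak a=\infty_r$ and $g=1$. So
$\sigma\vec y_c=\vec y_c-\psi_c(x)$, which proves the second claim.

Also $\sigma y_{Q^i\theta}=\Gamma_\theta(x)^{-Q^{i+h}}y_{Q^{i+h}\theta}$, and
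$\sigma$ is the $Q^h$--th power map on $\F$. Shifting the index in
(\ref{E3.7}) by $h$ gives
\[
\sigma\eta(\kappa)=\eta(\zeta\kappa),\qquad\zeta=\psi_{\theta,\omega}(x)^{-1}.
\]
In particular the kernel of $\eta$ is stable under multiplication by $\zeta$,
so it is a vector space over $\F_p(\zeta)$. If $\zeta\neq1$ and $\sigma$
fixes $\eta(\kappa)$, then $(\zeta-1)\kappa$ lies in this kernel, and hence
so does $\kappa$. Thus $\sigma$ fixes $\eta_{\theta,\omega}$ if and only if
$\zeta=1$.
\end{proof}

\section{General finite extensions}\label{S4}

It remains to decide which data satisfy the conditions of Lemma \ref{L2.2}.
For $w\mid v$ let $e_w$, $r_w$ and $d_w$ be the ramification index, the
inertia degree and the different exponent. Write $K_w=\F_w((s))$ with
$s=s_w$, and
\[
t_v=\tau_w(s)=\rho_ws^{e_w}+\cdots .
\]
The series $\tau_w$, for $v$ ramified or infinite, are all that we need to
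know about $K$.

\subsection{The part of degree prime to $p$}\label{S4.1}

For $w\mid\infty$ put
$\varepsilon_w=\N_{\F_w/\F_\infty}((-1)^{e_w-1}\rho_w)$. We identify
$\F_\infty$ with $\F_Q$ through $\bi$. Let $\T$ be the group of tame data such
that
\begin{equation}\label{E4.1}
\begin{aligned}
e_w\theta(z_v)&=0&&\text{for all $v$ and all $w\mid v$},\\
\omega^{r_w}&=\varepsilon_w^{(Q-1)\fr{\theta(\bi)}}&&\text{for all $w\in S$}.
\end{aligned}
\end{equation}

\begin{proposition}\label{P4.1}
We have $\eta_{\theta,\omega}\in L$ if and only if $(\theta,\omega)\in\T$.
\end{proposition}

\begin{proof}
The residues of the elements of $\N_wU_w$ form the group $(\F_v^*)^{e_w}$. By
(\ref{E3.2}), $\psi_{\theta,\omega}$ kills $\N_wU_w$ if and only if
$e_w\theta(z_v)=0$. For $w\in S$, the Eisenstein polynomial of $s$ over
$\F_w((t_\infty))$ has constant term $-\rho_w^{-1}t_\infty+\cdots$. Hence
$\N_ws=\varepsilon_w^{-1}t_\infty^{r_w}+\cdots$, and the second condition
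says that $\psi_{\theta,\omega}(\N_ws)=1$. Apply Lemma \ref{L2.2} and
Proposition \ref{P3.5}.
\end{proof}

\subsection{The $p$--part}\label{S4.2}

If $m=0$ all wild data are zero, so suppose $m\geq1$. A {\em lift} of a
series $x\in\F_v((t))^*$ will mean an element of
$t^{\ord x}W(\F_v)[[t]]^*$ that reduces to $x$, and similarly over $\F_w$.
Choose a lift $\tilde\tau_w$ of $\tau_w$. For a wild datum $c$ at $v$ define
$B_{w,\mu}\in W_m(\F_w)$ by
\[
B_w=\sum_j\varphi^{m-1}(c_j)\,\tilde\tau_w(s)^{-jp^{m-1}}
=\sum_{\mu\in\Z}B_{w,\mu}\,s^{-\mu}.
\]
Let $\W_v$ be the group of wild data at $v$ that satisfy the
$\Z/p^m$--linear equations
\begin{equation}\label{E4.2}
\begin{aligned}
\sum_{a\geq0}\varphi^{-a}(B_{w,ip^a})&=0&&\text{for all $w\mid v$ and all $i\in I$},\\
\Tr_wB_{w,0}&=0&&\text{for all $w\in S$ above $v$}.
\end{aligned}
\end{equation}

\begin{proposition}\label{P4.2}
We have $H(\vec y_c)\subseteq L$ if and only if $c\in\W_v$.
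\end{proposition}

\begin{proof}
Write $t=t_v$. We claim that for any lift $\tilde x$ of $x\in k_v^*$ and any
$j\in I\cup\{0\}$,
\begin{equation}\label{E4.3}
\varphi^{m-1}\ell_j(x)\equiv-\Res\big(t^{-jp^{m-1}}\,d\tilde x/\tilde x\big)
\bmod p^m .
\end{equation}
Both sides are additive and $t$--adically continuous in $\tilde x$, and they
agree on constants and on $t$. So we may take $\tilde x=1-\tilde bt^{ip^a}$
with $i\in I$. Both sides vanish unless $j\neq0$, $i\mid j$ and $a<m$. In that
case the right side is $ip^a\tilde b^{(j/i)p^{m-1-a}}$. By (\ref{E3.4}) and
$V=p\varphi^{-1}$, the left side is the same expression with $[b]$ in place
of $\tilde b$. Since
$\tilde b^{p^{m-1-a}}\equiv[b]^{p^{m-1-a}}\bmod p^{m-a}$, the claim follows.

The substitution $t=\tilde\tau_w(s)$ makes $W(\F_w)[[s]]$ a free module of
rank $e_wr_w$ over the factorial ring $W(\F_v)[[t]]$. Its norm commutes with
reduction modulo $p$. It sends $s$ to a unit times $t^{r_w}$, because
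$s^{e_w}/t$ is a unit. Hence the norm of a lift $\tilde x$ of $x\in K_w^*$ is
a lift of $\N_wx$. In fields of Laurent series of characteristic zero, the
logarithmic differential of a norm is the trace of the logarithmic
differential, and residues commute with traces. As
$\Tr_v\circ\varphi=\Tr_v$, (\ref{E4.3}) gives
\[
\psi_c(\N_wx)=-\Tr_w\Res(B_w\,d\tilde x/\tilde x).
\]

For $\tilde x=s$ this is $-\Tr_wB_{w,0}$. Next let
$E(u)=\exp\sum_{a\geq0}u^{p^a}/p^a$ and take $\tilde x=E([b]s^i)$ with
$b\in\F_w$ and $i\in I$. Then
$d\tilde x/\tilde x=i\sum_a[b]^{p^a}s^{ip^a}ds/s$, so that
\[
\psi_c(\N_wx)=-i\,\Tr_w\Big([b]\sum_{a\geq0}\varphi^{-a}(B_{w,ip^a})\Big).
\]
These $x$ generate $U_w^{(1)}$ topologically, since
$x^{p^a}=1+b^{p^a}s^{ip^a}+\cdots$. The elements $[b]$ generate $W_m(\F_w)$
additively, and $\psi_c\circ\N_w$ kills $\F_w^*$. Thus the first line of
(\ref{E4.2}) says that $\psi_c$ kills every $\N_wU_w$. Apply Lemma
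\ref{L2.2} and Proposition \ref{P3.5}.
\end{proof}

The next lemma shows that (\ref{E4.2}) is a finite system.

\begin{lemma}\label{L4.3}
Let $c\in\W_v$ and suppose that $c_j\neq0$ with $j\in I$. Then for every
$w\mid v$ we have $p\mid e_w$ and $j+1\leq\frac p{p-1}\cdot\frac{d_w}{e_w}$.
\end{lemma}

\begin{proof}
We may take $j$ maximal. Then $\psi_c(1-bt_v^j)=j\Tr_v(c_j[b])$ is nonzero
for some $b$, so $\psi_c$ has conductor exponent at least $j+1$. Extend
$\psi_c|_{U_v}$ to $k_v^*$ by $t_v\mapsto0$. This character defines a totally
ramified cyclic extension $M/k_v$ of degree $p^a>1$. By the
conductor--discriminant formula, its different exponent $d_M$ is at least
$(p^a-p^{a-1})(j+1)$. The extension $MK_w/K_w$ is unramified, so
$p^a\mid e_w$. Transitivity of the different gives $d_M/p^a\leq d_w/e_w$.
\end{proof}

Every character of $\Gal(L/H)$ is uniquely the product of one of order
dividing $n_0$ and one of order dividing $p^m$. The latter is the product of
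its local components, and each of these again satisfies the conditions of
Lemma \ref{L2.2}. Hence Propositions \ref{P3.5}, \ref{P4.1} and \ref{P4.2}
give our main result.

\begin{theorem}\label{T4.4}
Let $k$ be any congruence function field, $K/k$ any finite extension, and
$S$ a nonempty set of primes of $K$ above a prime $\infty$ of $k$. Let $\T$
and $\W_v$ be given by {\rm(\ref{E4.1})} and {\rm(\ref{E4.2})}, formed with
the separable closure of $k$ in $K$. Then $\Kg=KL$, where
\[
L=H\big(\eta_{\theta,\omega},\ \vec y_c\ \big|\ (\theta,\omega)\in\T,\
c\in\W_v,\ \text{$v$ ramified or $v=\infty$}\big)
\]
and $\eta_{\theta,\omega}$, $\vec y_c$ are given by {\rm(\ref{E3.7})} and
{\rm(\ref{E3.5})}. The character group of $\Gal(L/H)$ is
$\T\times\prod_v\W_v$, and it suffices to let the data run through
generators of $\T$ and of the $\W_v$. Each datum gives a cyclic extension of
$H$ whose degree is the order of the datum, a divisor of $n$. If $K_0$ is the
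maximal abelian extension of $k$ in $K$, then
\[
[\Kg:K]=\frac{[H:k]}{[K_0:k]}\,|\T|\prod_v|\W_v| .\tag*{\qedsymbol}
\]
\end{theorem}

One may ask for equations of the same degrees over $k$ instead of $H$. In
general they do not exist.

\begin{proposition}\label{P4.5}
For every $k$, $\infty$ and prime number $l$ there is a cyclic extension
$K/k$ of degree $l$ with the following property, for the standard choice of
$S$. If $k\subseteq H'\subseteq H$ and $\Kg=KHM$ with $M/H'$ abelian of
exponent dividing $l$, then $l\nmid[H:H']$.
\end{proposition}

\begin{proof}
In each ideal class of $A$ of order $l$ choose an ideal $\mathfrak a$, and
write $\mathfrak a^l=\alpha A$. Then $\alpha$ is not an $l$--th power in
$k\F$, because a divisor of $k$ that is principal in $k\F$ is principal in
$k$. Hence there are infinitely many $v\neq\infty$ with $\alpha\in U_v$ and
with a character $\psi_v$ of $U_v/\F_q^*$ of order $l$ that is nontrivial on
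$\alpha$. Indeed, for $l\neq p$ take the $l$--th power residue character at
a prime that splits completely in $k(\mu_{l(q-1)})$ but not in
$k(\mu_{l(q-1)},\sqrt[l]\alpha)$. For $l=p$ take a prime where $d\alpha$ does
not vanish, so that $\ell_1(\alpha)\not\equiv0\bmod p$.

Choose different primes $v$ for different classes. By the Grunwald--Wang
theorem in prime degree \cite[Chapter X]{AT}, there is a cyclic extension
$K/k$ of degree $l$ whose character restricts to $\psi_v$ on each of these
$U_v$. Then $\Kg=L$, and each $\psi_v$ is a character of $\Gal(L/H)$.

Suppose that $L=KHM$ and that $l\mid[H:H']$. Then $\Gal(H/H')$ contains the
class of one of our ideals $\mathfrak a$. Let $x$ be an id\`ele with ideal
$\mathfrak a$ and with components $1$ off the support of $\mathfrak a$, and
let $\sigma\in\Gal(L/H')$ be its Artin symbol. Then $\sigma^l$ is trivial on
$H$ and on $KM$, so $\sigma^l=1$. But $\sigma^l$ is the symbol of
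$x^l/\alpha\in\U$, on which $\psi_v$ is nontrivial. This is a contradiction.
\end{proof}

\subsection{An arbitrary set of split primes}\label{S4.3}

Now let $S$ be any finite nonempty set of primes of $K$. Choose $\infty$
below one of them, let $S_0$ be the set of primes of $S$ above $\infty$, and
let $L_0$ be the field $L$ of Theorem \ref{T4.4} for $S_0$. As in Lemma
\ref{L2.2}, we have $L=L_0^{\mathfrak D}$, where $\mathfrak D$ is generated by
the Artin symbols of the id\`eles $\N_ws_w$, $w\in S\setminus S_0$.
Proposition \ref{P3.4} gives the action of $\mathfrak D$ on the class of $Z$,
hence on $H$, and on all the other generators of $L_0$.

Put $\mathfrak D_0=\mathfrak D\cap\Gal(L_0/H)$. It consists of the symbols of
the elements $x/\alpha\in\U$, where $x$ is a product of powers of these
$\N_ws_w$ whose ideal is a principal ideal $\alpha A$. Let $\mathcal Y$ consist
of $1$, of the $\eta_{\theta,\omega}\in L_0$ such that $\psi_{\theta,\omega}$
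kills $\mathfrak D_0$, and of the components of the vectors
$\sum_v\vec y_{c(v)}$, $c(v)\in\W_v$, such that $\sum_v\psi_{c(v)}$ kills
$\mathfrak D_0$. Then $H(\mathcal Y)=L_0^{\mathfrak D_0}=LH$ and
\[
\Gal(LH/L)=\mathfrak D/\mathfrak D_0\cong\Gal(H/H\cap L).
\]

Let $\mathcal B$ be a basis of $H$ over $k$. Let $L'\subseteq L$ be generated
over $k$ by the traces from $LH$ to $L$ of the products $by$, with
$b\in\mathcal B$ and $y\in\mathcal Y$. Taking $y=1$ shows that
$H\cap L\subseteq L'$. The set $\mathcal B$ contains a basis of $H$ over
$H\cap L$, which is also a basis of $LH$ over $L$. Expanding $y$ in the dual
basis shows that $y\in L'H$. So $L'H=LH$, and comparing degrees gives $L'=L$.
This establishes the following.

\begin{theorem}\label{T4.6}
For any finite extension $K/k$ and any finite nonempty set $S$ of primes of
$K$,
\[
\Kg=K\Big(\sum_{\sigma\in\mathfrak D/\mathfrak D_0}\sigma(by)\ \Big|\
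b\in\mathcal B,\ y\in\mathcal Y\Big).\tag*{\qedsymbol}
\]
\end{theorem}

\section{Applications}\label{S5}

From now on $K/k$ is separable and $S$ is the standard choice.

\subsection{Extensions of the rational function field}\label{S5.1}

Let $k=\F_q(T)$ and let $\infty$ be the pole of $T$. Write $t$ for the copy
of $T$ in $\F_q(X)$. Then $H=k$, $Z=0$ and $f=t-T$. Take $t_\infty=1/t$. At a
finite prime $P$ take $t_P=t-\zeta$, where $\zeta\in\F_P$ is the residue of
$t$. The expansions of $f$ at a root $z$ of $P$ and at infinity are
\[
f=(z-T)\Big(1-\frac{t_P}{T-z}\Big),\qquad f=t_\infty^{-1}(1-Tt_\infty).
\]
Since $\ell_j(1-bt)=[b]^j$ for $j\in I$, Theorem \ref{T4.4} takes the
following form.

\begin{theorem}\label{T5.1}
For $k=\F_q(T)$, the field $\Kg$ is generated over $K$ by the elements
\[
\eta_{\theta,\omega}=\sum_{i=0}^{\delta-1}(\kappa\omega^i)^{q^i}
\prod_{z\in\F}(z-T)^{\fr{q^i\theta(z)}},\qquad(\theta,\omega)\in\T,
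\]
and by the solutions of the equations
\[
\wp\vec y=\sum_{P(z)=0}\sum_j\frac{z(c_j)}{[T-z]^j}\quad(c\in\W_P),\qquad
\wp\vec y=\sum_jc_j[T]^j\quad(c\in\W_\infty).\tag*{\qedsymbol}
\]
\end{theorem}

\begin{example}\label{Ex5.2}
Let $q\equiv2\bmod3$ and $K=k(\sqrt[3]D)$, with $D$ a nonconstant cube free
polynomial. Some infinite prime of $K$ has degree $1$, so
$\theta(\bi)=0$ and $\omega=1$. Only the monic primes $P\mid D$ of even
degree contribute. Write $P=\pi\pi'$ with $\pi,\pi'$ monic and conjugate over
$\F_{q^2}$, and let $\theta$ be $1/3$ at the roots of $\pi$ and $2/3$ at
those of $\pi'$. We find that $\Kg$ is generated over $K$ by the roots of
the polynomials $Y^3-3PY-P(\pi+\pi')$.
\end{example}

\begin{example}\label{Ex5.3}
Let $p$ be odd and let $D$ be square free and prime to $T$, with
$\deg D\geq2$. Let $K=k(y)$, where $y^p-Ty=T^2/D$. This extension has degree
$p$ and is not Galois. By Hensel's lemma the equation has a root in $k_T$
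and one in $k_\infty$, so only the primes $P\mid D$ can contribute. At such a
prime $s=1/y$ is a uniformizer, and
\[
\tau_w^{-1}=a^{-1}(s^{-p}-\zeta s^{-1})+O(1),\qquad a=\zeta^2/D'(\zeta).
\]
Thus $e_w=p$ and $d_w=2p-2$, and by Lemma \ref{L4.3} only $c_1$ can be
nonzero. The system (\ref{E4.2}) reads $(c_1\zeta/a)^p=c_1/a$. Its nonzero
solutions are $c_1=\zeta/(\alpha D'(\zeta))$, where $\alpha\in\F_P$ and
$\alpha^{p-1}=\zeta$. Hence $[\Kg:K]=p^u$, where $u$ is the number of primes
$P\mid D$ modulo which $T$ is a $(p-1)$--th power. The generators satisfy
$y_P^p-y_P=\sum_{P(z)=0}z(c_1)/(T-z)$. All primes dividing $D$ have the same
ramification index and different exponent, so these numbers do not determine
the wild part.
\end{example}

\subsection{A conjectured formula}\label{S5.2}

Keep $k=\F_q(T)$. Put $e_v=\gcd_{w\mid v}e_w$ and
$r_0=\gcd_{w\mid\infty}r_w$. Let $F_0$ be the composite, over the finite
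primes $P$, of the subfields of degree $\gcd(e_P,q_P-1)$ of the cyclotomic
fields $k(\Lambda_P)$. Let $F=\Kg\cap F_0$. Under the hypothesis that
$p\nmid e_v$ for all $v$, the last remark of Section 4 in the arXiv version
of \cite{MRV2} proposes as very likely that always $\Kg=KF\F_{q^{r_0}}$.

\begin{theorem}\label{T5.4}
Suppose that $p\nmid e_v$ for all $v$. Then $\Kg/KF\F_{q^{r_0}}$ is cyclic of
degree dividing $q-1$. For every $q$ the degree $q-1$ is attained. So the
conjecture holds for $q=2$ and fails for every $q>2$.
\end{theorem}

\begin{proof}
By Lemma \ref{L4.3} and (\ref{E4.2}), the only wild data that occur are the
$c_0$ with $r_0c_0=0$. They give subfields of $k\F_{q^{r_0}}\subseteq L$. By
(\ref{E4.1}), $(\theta,\omega)\mapsto\omega^{r_0}$ is a homomorphism
$\T\to\F_q^*$. If $(\theta,\omega)$ is in its kernel, then $(0,\omega)$ and
$(\theta,1)$ belong to $\T$. The first of these gives a subfield of
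$k\F_{q^{r_0}}$. The character of the second is trivial on
$t_\infty^{\Z}U_\infty^{(1)}$, so its field is cyclotomic \cite{Hay}. It is
tame, with ramification index dividing $e_P$ at each $P$, so this field lies
in $F_0\cap L=F$. Therefore the character group of $L/F\F_{q^{r_0}}$ is a
quotient of a subgroup of $\F_q^*$. This proves the first assertion.

Now let $q>2$, let $\alpha$ generate $\F_q^*$, put $n=(q-1)^2$, and let
$K=k(y)$, where $y$ is a root of
\[
G(Y)=Y^n+TY+\alpha T(T+1)^n .
\]
The polynomial $G$ is Eisenstein at $T$. Since $n\equiv1\bmod p$, we have
$G-YG'=\alpha T(T+1)^n$, so no finite prime other than $T$ and $T+1$ ramifies.
Modulo $T+1$ the root $0$ is simple, so $K$ has a prime above $T+1$ with
$e_w=r_w=1$. The element $u=y/(T+1)$ satisfies
\[
u^n=-\alpha T\big(1+\alpha^{-1}(T+1)^{1-n}u\big).
\]
Hence $\infty$ is totally ramified, and $-\alpha T$ is an $n$--th power in
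the completion of $K$ at infinity.

Thus $e_T=e_\infty=n$, all other $e_v$ are $1$, and $r_0=1$. An element of
$\T$ is determined by $\theta(0)$, which is killed by $q-1$, so
$[L:k]\leq q-1$. By Abhyankar's lemma at $T$ and the above computation at
$\infty$, the field $k(\sqrt[q-1]{-\alpha T})$ lies in $L$. So it equals $L$.
The prime $T+1$ is totally inert in $L$, whence $K\cap L=k$ and
$[\Kg:K]=q-1$. On the other hand $T+1$ splits completely in
$F_0=k(\Lambda_T)=k(\sqrt[q-1]{-T})$. Hence $F=k$ and $KF\F_{q^{r_0}}=K$.
\end{proof}

\subsection{Kummer and cyclic $p$--extensions of any base field}\label{S5.3}

Let $k$ be arbitrary again. For $D\in k^*$, viewed in $\F_q(X)$, and
$g\in\mathcal I$, consider the tame symbol
\[
(D,g)_v=\prod_{z\mid v}(-1)^{v(D)\ord g_z}\,\gamma_z(D)^{\ord g_z}\,
\gamma_z(g)^{-v(D)}.
\]
For $\vec\beta\in W_m(k)$ let $[\vec\beta,g)_v$ be the sum, over the points
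$z\mid v$, of Witt's residue vectors of $z(\vec\beta)$ and $g_z$ \cite{Wit}.
For $m=1$ it is $\sum_{z\mid v}\Res_z(\beta\,dg/g)$. The residue vector is
additive in $g_z$. For fixed $\ord g_z$, its components are polynomials with
integer coefficients in $\gamma_z(g)^{-1}$ and in finitely many coefficients
of the two arguments.

We use the classical local reciprocity formulas. The Artin symbol of
$x\in k_v^*$ multiplies $\sqrt[n]D$ by $(D,x)_v^{(q-1)/n}$ when $n\mid q-1$.
It adds $\Tr_{\F_q/\F_p}[\vec\beta,x)_v$ to a solution of
$\wp\vec y=\vec\beta$ \cite{Wit}.

\begin{theorem}\label{T5.5}
{\rm(a)} Let $K=k(\sqrt[n]D)$ have degree $n\mid q-1$, and let $R$ consist of
$\infty$ and the zeros and poles of $D$. Then
\[
\Kg=H\Big(\sqrt[n]{\textstyle\prod_{v\in R}(D,f)_v^{b_v}}\ \Big|\ b_v\in\Z,\
\sum_{v\in R}b_v\,v(D)\deg v\equiv0\bmod n\Big).
\]

{\rm(b)} Let $K=k(\vec y)$ with $\wp\vec y=\vec\beta\in W_m(k)$, and let $R$
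consist of $\infty$ and the poles of the components of $\vec\beta$. Then
\[
\Kg=H(\vec y_v\mid v\in R),\qquad\wp\vec y_v=[\vec\beta,f)_v .
\]
\end{theorem}

\begin{proof}
Let $\chi=\prod\chi_v$ be the character of $K/k$ given by the formulas above.
We have $\Kg=L$. By Lemma \ref{L2.2} and local class field theory, the
characters of $\Gal(L/H)$ are the restrictions to $\U$ of those products
$\prod_{v\in R}\chi_v^{b_v}$ that are trivial on $\F_q^*$. In (a) this
condition is the stated congruence, and in (b) it always holds.

In (a) put $C(g)=\prod_v(D,g)_v^{b_v}$ and $y=\sqrt[n]{C(f)}$. Since
$C(g^{(1)})=C(g)^q$, we have $y^{q^r}=C(f_r)^{(q-1)/n}y$, the analogue of
(\ref{E3.3}). In (b), (\ref{E3.6}) holds with $[\vec\beta,\,\cdot\,)_v$ in
place of $\vec\beta_c$. Apart from these identities, the proof of Proposition
\ref{P3.4} uses only that the symbols are homomorphisms depending on the
components above $R$, that they commute with reduction, and that on id\`eles
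they are characters trivial on $\F_q^*$. So it applies here. Hence the Artin
symbol of $x\in\U$ multiplies $y$ by $\prod_v\chi_v(x_v)^{-b_v}$ and subtracts
$\chi_v(x_v)$ from $\vec y_v$. The result follows.
\end{proof}

For $k=\F_q(T)$ and $D=\gamma\prod P_i^{a_i}$, with the $P_i$ monic
irreducible, we get
\[
(D,f)_{P_i}=\big((-1)^{\deg P_i}P_i\big)^{-a_i},\qquad
(D,f)_\infty=(-1)^{\deg D}\gamma^{-1},
\]
and for prime $n$ part (a) is Peng's theorem. For $m=1$ the elements
$-[\beta,f)_v$ are the terms of the partial fraction decomposition of
$\beta$, and (b) is the theorem of Hu and Li. For $m>1$, (b) extends
\cite[Theorem 5.7]{MRV1}.

\subsection{Complexity}\label{S5.4}

Suppose that $k$ and $K$ are given by separable defining polynomials over
$\F_q[T]$, in dense form, together with the inclusion $k\subseteq K$ and the
prime $\infty$. The degree $[\Kg:K]$ can be exponential in the size of this
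input.

\begin{theorem}\label{T5.6}
Given an oracle for factoring polynomials over finite fields, generators of
$\T$ and of the groups $\W_v$ can be computed in deterministic polynomial
time. For $k=\F_q(T)$ the same holds for the radicands and the Witt vectors
in Theorem {\rm\ref{T5.1}}. Conversely, factoring polynomials over finite
fields reduces in deterministic polynomial time to finding square roots that
generate over $\F_p(T)$ the genus field of a quadratic extension.
\end{theorem}

\begin{proof}
Maximal orders, the primes above a given prime, and the valuations at them
can be computed within these bounds \cite{Chi,Hes,Die}. Only $\infty$ and the
ramified primes matter, and $\sum_wd_w\deg w$ is polynomially bounded. Linear
algebra modulo powers of $w$ then gives $\tau_w$ to any polynomially bounded
precision. By Lemma \ref{L4.3}, the unknowns $c_j$ with $j\in I$ have
$je_w<2d_w$. So (\ref{E4.2}) involves only the first $2d_wp^{m-1}+1$
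coefficients of $\tau_w$, and it is a linear system over $\Z/p^m$ of
polynomial size. The conditions defining $\T$ become linear over $\Z/n_0$
after taking logarithms of $n_0$--th roots of unity, which can be done by
enumeration.

For $k=\F_q(T)$, the radicand $y_\theta^{n_0}$ is, up to sign, a product of
factors over $\F_{q^\delta}$ of the ramified primes, with exponents less than
$n_0$. The components of $\vec\beta_c(f)$ have degree at most
$p^{m-1}\deg v\cdot\max\{j\mid c_j\neq0\}$. They are obtained recursively
from the ghost components, computed modulo $p^m\leq n$.

For the converse, by Berlekamp's reduction \cite{Ber} it suffices to find the
roots of a polynomial $D\in\F_p[T]$ that is a product of distinct monic
linear factors, with $p$ odd. After adding factors we may assume
$\deg D\geq3$. Suppose that the genus field of $k(\sqrt D)$ is
$k(\sqrt{D_1},\ldots,\sqrt{D_u})$; we may make the $D_i$ square free
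polynomials. If $a,b,c$ are distinct roots of $D$, this field contains
$\sqrt{(T-a)(T-c)}$ by Theorem \ref{T5.5}. So some $D_i$ vanishes at exactly
one of $a$ and $b$. Taking greatest common divisors with the $D_i$ therefore
separates all the roots of $D$.
\end{proof}

For general $k$ the algorithm gives the equations in terms of the expansions
of $f$. It does not compute $H$ or $f$, which depend only on $k$ and $\infty$.

\end{document}
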